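\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem*{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\HM}{\mathcal{HM}}
\newcommand{\HCM}{\mathcal{HCM}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\ii}{\mathrm{i}}

\begin{document}

\title{A local characterization of hyperbolic monotonicity of finite order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We characterize the hyperbolically monotone functions of every finite order $k\ge2$. A positive function belongs to this class if and only if it is of class $\cC^{2k-2}$ and satisfies $k$ explicit nonlinear differential inequalities. A similar criterion holds for an arbitrary support. The last inequality defines a measure, and we show that every non-negative Radon measure arises in this way. Bondesson and Simon had described the subclass which is stable under all positive powers. We also answer negatively their question on powers larger than one, and we prove their conjecture on Cauchy-type functions.
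\end{abstract}

2020 {\sl Mathematics Subject Classification.} 26A48, 60E10, 44A15.

{\sl Keywords and phrases:} Hyperbolic monotonicity, Jensen polynomial, Laguerre inequality, maximum principle.

\section{Introduction and statement of the results}

A function $H$ on a half-line $(w_0,\infty)$ is $k$-monotone if it is the sum of a non-negative constant and a positive mixture of the functions $w\mapsto(\lambda-w)_+^{k-1}$. For smooth $H$ this means that $(-1)^jH^{(j)}\ge0$ for $0\le j\le k$ -- see \cite{Wi}. A non-negative function $f$ on $(0,\infty)$ is hyperbolically monotone of order $k$ ($f\in\HM_k$) if, for every $u>0$,
$$f(uv)\,f(u/v)\quad\mbox{is $k$-monotone in}\quad w=v+v^{-1}.$$
These classes were studied by Bondesson \cite{B97}. They are closed under products, pointwise limits and multiplication by $x^\beta$, and they decrease to the class $\HCM$ of hyperbolically completely monotone functions. Their probabilistic interest comes from two facts. First, products and quotients of independent random variables with $\HM_k$ densities again have $\HM_k$ densities \cite{B97}. Second, the product of such a variable with an independent gamma variable of shape $k$ is a generalized gamma convolution, by a theorem of Behme and Bondesson \cite{BB} which Sj\"odin \cite{Sj} extended to real $k$.

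Both ends of the scale are well understood. The class $\HM_1$ is defined by the concavity of
$$\phi(t)=\log f(e^t),$$
and $\HCM$ has an exponential representation by two Stieltjes transforms \cite{B92}. The description of the intermediate classes is raised as an open problem in \cite[Section 2.1]{BB} and in \cite{BS}. The closest result is that of Bondesson and Simon \cite{BS}. They settle the case of the subclass $\widehat{\HM}_k$ of functions all of whose positive powers are in $\HM_k$, where the problem becomes linear in $\phi$. In this paper we treat the whole class, for every $k$.

We need some notation. For a smooth even function of $r$, the coefficient of $(2-2\cosh r)^j$ in its expansion at $r=0$ is obtained by applying
\begin{equation}\label{coef}
\frac{(-1)^j}{(2j)!}\,\prod_{i=0}^{j-1}(\partial_r^2-i^2)
\end{equation}
and setting $r=0$, as one checks on $\cosh\lambda r$. Hence, if $f$ is smooth and positive near $u=e^t$ and if $z=2-w$, we have the Taylor expansion
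\begin{equation}\label{gen}
\frac{f(uv)f(u/v)}{f(u)^2}\;\sim\;\sum_{j\ge0}E_j(t)z^j=\exp\Big(\sum_{j\ge1}\ell_j(t)z^j\Big),
\qquad \ell_j=\frac{2(-1)^j}{(2j)!}\prod_{i=0}^{j-1}(\partial_t^2-i^2)\,\phi .
\end{equation}
We write $E_j[f]$ when the function has to be specified. Thus
$$E_1=\ell_1=-\phi'',\qquad E_2=\ell_2+\tfrac12\ell_1^2,\qquad E_3=\ell_3+\ell_1\ell_2+\tfrac16\ell_1^3 .$$
In general $E_j=\ell_j+G_j$, where $G_j$ is a polynomial in $\ell_1,\dots,\ell_{j-1}$ with non-negative coefficients and without constant or linear terms. If $f$ is only of class $\cC^{2k-2}$, these formulas define $E_1,\dots,E_{k-1}$ as continuous functions and $E_k$ as a distribution in $t$.

Throughout, $k\ge2$, and $f$ is continuous and not identically zero. If $f\in\HM_k$, then $\phi$ is concave, so that $\{f>0\}$ is an interval $(a,b)$ with $0\le a<b\le\infty$. On this interval we set
$$f_{i,l}(x)=f(x)\,(1-a/x)^{-i}\,(1-x/b)^{-l}.$$
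Our main result is the following.

\begin{theorem}\label{T1}
{\em (a)} A positive function $f$ on $(0,\infty)$ belongs to $\HM_k$ if and only if it is of class $\cC^{2k-2}$ and
$$E_j[f]\ge0\qquad\mbox{for } j=1,\dots,k.$$
{\em (b)} More generally, a function $f$ which is positive on $(a,b)$ and zero elsewhere belongs to $\HM_k$ if and only if it is of class $\cC^{2k-2}$ on $(a,b)$ and satisfies there
$$E_j[f_{i,l}]\ge0\qquad\mbox{for all } i,l\ge0 \mbox{ and } j\ge1 \mbox{ with } i+l+j\le k.$$
\end{theorem}

In other words, for positive $f$ it is enough to check the signs of the derivatives of $f(uv)f(u/v)$ at the single point $w=2$. Since $E_j[f^p]=p\,\ell_j+O(p^2)$ and $G_j$ has non-negative coefficients, we recover the criterion $\ell_1,\dots,\ell_k\ge0$ found in \cite{BS} for $\widehat{\HM}_k$. The two criteria are related as moments are to cumulants. The next statement is immediate from Theorem \ref{T1}.

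\begin{corollary}
A positive function which coincides near each point with some function of $\HM_k$ is in $\HM_k$. A positive function is in $\HCM$ if and only if it is smooth and $E_j\ge0$ for all $j\ge1$.
\end{corollary}

The first assertion is the counterpart of the local property of matrix monotone functions of fixed order -- see \cite{H}. That property, however, concerns a convex cone, whereas our conditions are nonlinear in $f$ as well as in $\log f$.

Theorem \ref{T1} attaches to every positive $f\in\HM_k$ the non-negative measure $E_k[f]$, which does not change when $f$ is multiplied by $Cx^\beta$. Our second result says that this measure is subject to no constraint at all. By contrast, the representing measure of \cite{BS} must satisfy a growth condition.

\begin{theorem}\label{T2}
For every non-negative Radon measure $\mu$ on $\RR$, there exists a positive function $f\in\HM_k$ such that $E_k[f]=\mu$.
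\end{theorem}

We do not prove that $\mu$ determines $f$ up to a factor $Cx^\beta$. This uniqueness is what is still missing to turn Theorems \ref{T1} and \ref{T2} into a canonical representation in the strict sense.

It is asked in \cite[Remark 4(a)]{BS} whether $f\in\HM_k$ implies $f^p\in\HM_k$ for all $p\ge1$. This holds for integer $p$, and it holds for all $p>0$ in $\HCM$. It should not be confused with the problem of powers of random variables, recently addressed in \cite{WY} for generalized gamma convolutions. The answer is negative.

\begin{theorem}\label{T3}
The positive function
$$f_k(x)=k\int_0^1(1-xs)_+^{k-1}(1-s)^{k-1}\,ds$$
belongs to $\HM_k$. For every non-integer $p>0$, one has $f_k^p\notin\HM_k$ for all large $k$.
\end{theorem}

Let us describe the proof of Theorem \ref{T1}. Once $x$ is frozen, the $k$-th derivative of $f(x)f(y)$ along the hyperbolas is a linear differential operator of hypergeometric type acting on $f(y)$. Its symbol is the polynomial $\beta\mapsto x^{-\beta}(x^\beta f)^{(k)}$, a multiplicative analogue of a Jensen polynomial. A maximum principle shows that this polynomial has real and well separated zeros. It follows that $f$ is a positive combination of $k$ osculating functions, and this yields a monotonicity property which carries strict positivity away from $w=2$. A continuity argument finishes the proof. The appearance of real-rooted polynomials has a classical precedent. The inequalities $E_j\ge0$ are hyperbolic versions of the generalized Laguerre inequalities, which characterize the Laguerre--P\'olya class among suitable entire functions when they are imposed for all $j$ -- see \cite{CV}.

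The three theorems are proved in Sections 2, 3 and 4 respectively. Section 5 contains two examples, one of which settles the conjecture stated in \cite[Remark 7(b)]{BS}.

\section{Proof of Theorem \ref{T1}}

\subsection{A monotonicity property}

Let $\cF$ be the set of functions
$$f(x)=(x-a)_+^{k+2}(b-x)_+^{k+2}\,\tilde f(x),$$
where $0<a<b<\infty$ and $\tilde f$ is smooth and positive near $[a,b]$. They are of class $\cC^{k+1}$ on $(0,\infty)$. Introduce
$$D=\frac{x\partial_x-y\partial_y}{y-x}\qquad\mbox{and}\qquad h_j(x,y)=\frac1{j!}\,D^j\big(f(x)f(y)\big).$$
Since $D(xy)=0$ and $D(x+y)=-1$, the operator $D$ is $-d/ds$ along the hyperbolas $xy=u^2$, where $s=x+y=uw$. A smooth symmetric function is a smooth function of $x+y$ and $xy$. Hence $h_j$ is symmetric and continuous on $(a,b)^2$, with
$$h_j(x,x)=x^{-j}f(x)^2E_j(\log x).$$
For $f\in\cF$ and $j<k$ we have $h_j=(j+1)\int_s^\infty h_{j+1}\,ds'$ along each hyperbola. Therefore $f\in\HM_k$ if and only if $h_k\ge0$ on $(a,b)^2$. We also record that, for $x\ne y$,
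\begin{equation}\label{top}
k!\,(y-x)^kh_k=x^kf^{(k)}(x)f(y)+(-y)^kf(x)f^{(k)}(y)+\sum_{m,m'<k}c_{m,m'}(x,y)f^{(m)}(x)f^{(m')}(y),
\end{equation}
with coefficients $c_{m,m'}$ which do not depend on $f$ and are smooth off the diagonal.

The heart of the paper is the following result.

\begin{proposition}\label{P1}
Let $f\in\cF\cap\HM_k$ be such that $h_k(x,x)>0$ on $(a,b)$. For every $y\in(a,b)$, the function
$$x\;\mapsto\;T(x,y)=\frac{(y-x)^k\,h_k(x,y)}{f(x)}$$
is non-increasing on $(a,y)$.
\end{proposition}

By scaling we may suppose that $1\in(a,b)$ and $f(1)=1$, and we must show that $\partial_xT(1,y)\le0$ for $y>1$. Observe that $h_j\ge0$ and $h_j(1,1)>0$ for all $j\le k$, by the above integral relation. Define polynomials $P_j$ by the Taylor expansion
$$y^\beta f(y)\;\sim\;\sum_{j\ge0}P_j(\beta)(y-1)^j .$$
Then $P_j$ has degree $j$ and leading coefficient $1/j!$. Multiplying and dividing by $y$, we get
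\begin{equation}\label{rec}
P_j(\beta+1)=P_j(\beta)+P_{j-1}(\beta),\qquad P_j(\beta-1)=\sum_{m=0}^j(-1)^{j-m}P_m(\beta).
\end{equation}
Set $\theta=y\,d/dy$ and $\cL_j=y\,P_j(-2-\theta)-P_j(-\theta)$. This operator depends only on $f(1),\dots,f^{(j)}(1)$. The first lemma is an algebraic identity, valid for any sufficiently regular $f$.

\begin{lemma}\label{L1}
For $y\neq1$ one has $h_j(1,y)=\cL_j\big((y-1)^{-j-1}f(y)\big)$.
\end{lemma}

\begin{proof}
Parametrize the hyperbola through $(1,y)$ by $(\lambda,y/\lambda)$. Then $s(\lambda)-s(1)=(\lambda-1)(\lambda-y)/\lambda$ and $s'(\lambda)=1-y\lambda^{-2}$. By the change of variable formula for residues of formal series, $(-1)^jh_j(1,y)$ is the residue at $\lambda=1$ of
$$f(\lambda)f(y/\lambda)\,s'(\lambda)\,(s(\lambda)-s(1))^{-j-1}.$$
With $g(y)=(y-1)^{-j-1}f(y)$, this means that $h_j(1,y)$ is the coefficient of $(\lambda-1)^j$ in $f(\lambda)(y\lambda^{-2}-1)g(y/\lambda)$. It remains to note that the Taylor series of $g(y/\lambda)$ at $\lambda=1$ is $\lambda^{-\theta}g(y)$.
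\end{proof}

We call a polynomial \emph{separated} if its zeros are real, simple, and at mutual distances strictly larger than one. Fix $j\le k$, and suppose that $P=P_j$ is separated, with zeros $\gamma_1<\dots<\gamma_j$. Then
\begin{equation}\label{signs}
P(\gamma_i+1)P'(\gamma_i)>0\qquad\mbox{and}\qquad P(\gamma_i-1)P'(\gamma_i)<0 .
\end{equation}
Introduce the functions
$$f_i(y)=y^{-\gamma_i}\sum_{m=0}^{j-1}P_m(\gamma_i)(y-1)^m,\qquad g_i(y)=\frac{f(y)-f_i(y)}{(y-1)^{j+1}}\cdot$$
Since $P(\gamma_i)=0$, the functions $f$ and $f_i$ agree at $1$ up to order $j$, and $g_i$ is smooth near $1$ with $g_i(1)=P_{j+1}(\gamma_i)$. Moreover, $f_i(x)f_i(y)$ is a polynomial of degree less than $j$ in $s$ on each hyperbola, so that
\begin{equation}\label{null}
D^j\big(f_i(x)f_i(y)\big)=0 .
\end{equation}
Writing $h(y)=h_j(1,y)$, which is continuous, non-negative and compactly supported, we deduce from Lemma \ref{L1} that
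\begin{equation}\label{ode}
\cL_j\,g_i=h\qquad\mbox{on }(0,\infty).
\end{equation}
Finally, let $\psi_i(y)$ be the sum of the residues of $y^\beta/(P(\beta)P(\beta+1))$ at $\beta=\gamma_i$ and $\beta=\gamma_i-1$, that is
$$\psi_i(y)=\frac1{P'(\gamma_i)}\Big(\frac{y^{\gamma_i}}{P(\gamma_i+1)}+\frac{y^{\gamma_i-1}}{P(\gamma_i-1)}\Big).$$

\begin{lemma}\label{L2}
Under these assumptions:

{\em (i)} $\int_0^\infty\psi_i\,h\,dy=0$;

{\em (ii)} $P'(\gamma_i)\,g_i\le0$ on $(0,\infty)$, with strict inequality at $y=1$;

{\em (iii)} $P_{j+1}$ is separated.
\end{lemma}

\begin{proof}
Replacing $f$ by $y^{\gamma_i}f$ translates the polynomials $P_m$ and multiplies $h$, $f_i$ and $g_i$ by $y^{\gamma_i}$. For (i) and (ii) we may hence suppose $\gamma_i=0$, so that $|\gamma_l|>1$ for $l\ne i$. Outside $[a,b]$ the function $g=g_i$ is rational, and (\ref{rec}) gives
\begin{equation}\label{ends}
g(0+)=P(-1),\qquad \lim_{y\to\infty}y^2g(y)=-P_{j-1}(0)=-P(1).
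\end{equation}
Set $\hat g(\beta)=\int_0^\infty y^\beta g(y)\,dy$. Under this transform $\theta$ becomes multiplication by $-1-\beta$, and (\ref{ode}) reads
\begin{equation}\label{mellin}
\hat h(\beta)=P(\beta)\,\hat g(\beta+1)-P(\beta+1)\,\hat g(\beta),\qquad -1<\Re\beta<0 .
\end{equation}

(i) By (\ref{ends}), we have $\hat g(\beta+1)\sim P(1)/\beta$ as $\beta\uparrow0$ and $\hat g(\beta)\sim P(-1)/(\beta+1)$ as $\beta\downarrow-1$. Hence
$$\hat h(0)=P(1)\big(P'(0)-\hat g(0)\big)\qquad\mbox{and}\qquad\hat h(-1)=-P(-1)\big(P'(0)-\hat g(0)\big),$$
which is the claim.

(ii) Set $\rho=-g/P'(0)$. This function is bounded and integrable, and it is positive near $0$ and near $\infty$ by (\ref{signs}) and (\ref{ends}). We have
$$\frac{P(\beta+1)}{P(\beta)}=1+\sum_{l=1}^j\frac{r_l}{\beta-\gamma_l},\qquad r_l=\frac{P(\gamma_l+1)}{P'(\gamma_l)}>0 .$$
Multiplying (\ref{mellin}) by $\beta/(P(\beta)P'(0))$, we obtain
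$$\beta\big(\hat\rho(\beta)-\hat\rho(\beta+1)\big)+r_i\,\hat\rho(\beta)+\sum_{l\ne i}r_l\Big(1-\frac{\gamma_l}{\gamma_l-\beta}\Big)\hat\rho(\beta)=\frac{\hat h(\beta)}{P'(0)^2}\prod_{l\ne i}\frac{\gamma_l}{\gamma_l-\beta}\cdot$$
Let $X_l=U^{-1/\gamma_l}$ with $U$ uniform on $(0,1)$, so that $\EE[X_l^\beta]=\gamma_l/(\gamma_l-\beta)$ for $|\Re\beta|\le1$. The operator $K_l\rho(y)=\EE[X_l^{-1}\rho(y/X_l)]$ preserves positivity, integrals and bounded continuous functions, and it multiplies the transform by $\EE[X_l^\beta]$. Inverting the transform, we get
\begin{equation}\label{FP}
\big(y(y-1)\rho\big)'+r_i\,\rho+\sum_{l\ne i}r_l\,(\rho-K_l\rho)=\frac1{P'(0)^2}\Big(\prod_{l\ne i}K_l\Big)h\;\ge\;0 .
\end{equation}
Integrate (\ref{FP}) over the open set $\Omega=\{\rho<0\}$, which is relatively compact in $(0,\infty)$. The first term gives zero, since $\rho$ vanishes on the boundary of $\Omega$. The terms in the sum give non-positive contributions, because
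$$\int_\Omega K_l\rho\;\ge\;-\int_0^\infty K_l\rho^-\;=\;\int_\Omega\rho .$$
Thus $r_i\int_\Omega\rho\ge0$, and $\Omega$ is empty. Evaluating now (\ref{FP}) at $y=1$, we find
$$\Big(1+\sum_lr_l\Big)\rho(1)=\sum_{l\ne i}r_lK_l\rho(1)+\frac1{P'(0)^2}\Big(\prod_{l\ne i}K_l\Big)h(1).$$
The right-hand side is positive. For $j=1$ this is because $h(1)>0$. For $j\ge2$ it is because $\rho$ is positive near $0$ and $\infty$, which forces $K_l\rho(1)>0$.

(iii) By (\ref{rec}) and (ii), the number $P_{j+1}(\gamma_i)=P_{j+1}(\gamma_i+1)$ has the strict sign of $(-1)^{j-i+1}$. Hence $P_{j+1}$ has a zero in each of the $j+1$ components of the complement of $\bigcup_i[\gamma_i,\gamma_i+1]$.
\end{proof}

Since $P_1$ has degree one, an induction shows that $P_k$ is separated. From now on we take $j=k$, and we set
$$Y_i=P_{k+1}(\gamma_i)=g_i(1)\qquad\mbox{and}\qquad\omega_i(y)=\int_y^\infty\psi_i(y')\,h(y')\,dy' .$$

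\begin{lemma}\label{L3}
For every $y>1$:

{\em (i)} $\omega_i(y)\ge0$ for $i=1,\dots,k$;

{\em (ii)} $f^{(m)}(y)=\sum_i\omega_i(y)f_i^{(m)}(y)$ for $m=0,\dots,k-1$;

{\em (iii)} $\sum_iY_i\,\omega_i(y)\le0$.
\end{lemma}

\begin{proof}
(i) By (\ref{signs}), the function $\psi_i$ is first negative and then positive. Since $h\ge0$, the claim follows from Lemma \ref{L2}(i).

(ii) Set $\Gamma(\beta,y)=y^{-\beta}\sum_{m\le k}P_m(\beta)(y-1)^m$. By (\ref{rec}),
$$\Gamma(\beta,y)-\Gamma(\beta+1,y)=y^{-\beta-1}P(\beta)(y-1)^{k+1},$$
so that $\Gamma(\gamma_i,y)=\Gamma(\gamma_i+1,y)=f_i(y)$. Hence, with integrals taken over a large circle,
$$C(y,y'):=\sum_if_i(y)\psi_i(y')=\frac1{2\pi\ii}\oint\frac{y'^{\,\beta}\,\Gamma(\beta+1,y)}{P(\beta)P(\beta+1)}\,d\beta .$$
The integrand is $(y'/y)^\beta$ times a rational function of $\beta$ which is equivalent to $k!\,(y-1)^ky^{-1}\beta^{-k}$ at infinity. Therefore
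$$C(y,y')=k\,(y-1)^ky^{-1}\log^{k-1}(y'/y)+O\big((y'-y)^k\big).$$
On the diagonal we thus have $\partial_y^mC=0$ for $m\le k-2$, and $\partial_y^{k-1}C=-1/c(y)$ with $c(y)=(-y)^k/(k!\,(y-1)^k)$.

Now $c(y)$ is the leading coefficient of the operator $F\mapsto\cL_k((y-1)^{-k-1}F)$. This operator is regular on $(1,\infty)$, it annihilates every $f_i$, and it maps $f$ to $h$. By variation of constants, the function $F=\sum_i\omega_if_i$ satisfies $F^{(m)}=\sum_i\omega_if_i^{(m)}$ for $m\le k-1$, and it is also mapped to $h$. Both $F$ and $f$ vanish for $y\ge b$, whence $F=f$ on $(1,\infty)$.

(iii) Set $S=-\sum_iY_i\omega_i$, which vanishes for $y\ge b$. We first show that $S(1)=0$. As $y\downarrow1$,
$$\sum_i\psi_i(y)=\frac1{2\pi\ii}\oint\frac{y^\beta\,d\beta}{P(\beta)P(\beta+1)}=O\big((y-1)^{2k-1}\big),$$
so that $\sum_i\omega_i(y)=\sum_i\omega_i(1)+O((y-1)^{2k})$. On the other hand, (ii) gives
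$$f(y)\Big(\sum_i\omega_i(y)-1\Big)=(y-1)^{k+1}\sum_i\omega_i(y)g_i(y).$$
Hence $\sum_i\omega_i(1)=1$ and then, because $2k>k+1$, we get $\sum_i\omega_i(1)Y_i=0$.

Next, $S'=\Theta h$ with $\Theta=\sum_iY_i\psi_i$. Since $P_{k+1}(\gamma_i+1)=P_{k+1}(\gamma_i)=Y_i$, we have
$$\Theta(e^t)=\frac1{2\pi\ii}\oint\frac{e^{\beta t}}{P(\beta)}\,\frac{P_{k+1}(\beta+1)}{P(\beta+1)}\,d\beta .$$
In this formula,
$$\frac{P_{k+1}(\beta+1)}{P(\beta+1)}=\frac\beta{k+1}+c_0-\sum_l\frac{e_l}{\beta+1-\gamma_l}$$
for some real $c_0$, and $e_l=-Y_l/P'(\gamma_l)>0$ by Lemma \ref{L2}(ii). Let $\Lambda(t)=\frac1{2\pi\ii}\oint e^{\beta t}P(\beta)^{-1}d\beta$. On $(0,\infty)$ this is $k!$ times the convolution of the functions $e^{\gamma_lt}{\bf 1}_{\{t>0\}}$, so it is positive and log-concave. For $t>0$ we obtain
$$\frac{\Theta(e^t)}{\Lambda(t)}=\frac{\Lambda'(t)}{(k+1)\Lambda(t)}+c_0-\sum_le_l\int_0^te^{(\gamma_l-1)\tau}\,\frac{\Lambda(t-\tau)}{\Lambda(t)}\,d\tau ,$$
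and the right-hand side is non-increasing in $t$ by log-concavity. Consequently, $S$ is first non-decreasing and then non-increasing on $[1,b]$. As it vanishes at both ends, it is non-negative.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P1}]
By (\ref{top}), $T(x,y)$ is obtained by applying to $f$ a differential operator in $y$ whose coefficients depend on $x$ and on $f(x),\dots,f^{(k)}(x)$. Its leading coefficient $(-y)^k/k!$ does not depend on $x$. Hence
$$\partial_xT(1,y)=\cN^ff(y),$$
where the operator $\cN^f$ has order at most $k-1$ and depends only on $f(1),\dots,f^{(k+1)}(1)$. Again by (\ref{top}), the last of these numbers enters only through the term $\frac1{k!}f^{(k+1)}(1)\,{\rm Id}$.

The functions $f$ and $f_i$ agree at $1$ up to order $k$, and $f^{(k+1)}(1)-f_i^{(k+1)}(1)=(k+1)!\,Y_i$. Therefore $\cN^f=\cN^{f_i}+(k+1)Y_i\,{\rm Id}$. Since $\cN^{f_i}f_i=0$ by (\ref{null}), Lemma \ref{L3}(ii) yields, for $y>1$,
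$$\frac{\partial_xT(1,y)}{k+1}=\sum_i\omega_iY_if_i=f(y)\sum_iY_i\,\omega_i(y)-(y-1)^{k+1}\sum_i\omega_i(y)\,g_i(1)g_i(y).$$
The first sum on the right is non-positive by Lemma \ref{L3}(iii). The second one is non-negative by Lemmas \ref{L3}(i) and \ref{L2}(ii).
\end{proof}

\subsection{Proof of the if part}

We begin with the class $\cF$.

\begin{proposition}\label{P2}
If $f\in\cF$ satisfies $E_j\ge0$ on $(a,b)$ for $j=1,\dots,k$, then $f\in\HM_k$.
\end{proposition}

\begin{proof}
Set $\pi_a=(x-a)(y-a)$ and $\pi_b=(b-x)(b-y)$, so that $D\pi_a=a$ and $D\pi_b=b$. On $(a,b)^2$, the ratio $h_j/h_0$ is the coefficient of $z^j$ in
$$(1+az/\pi_a)^{k+2}(1+bz/\pi_b)^{k+2}\,(1+\tilde e_1z+\dots+\tilde e_kz^k),$$
where the functions $\tilde e_m$ come from $\tilde f$ and are bounded. If $M=\max(a/\pi_a,b/\pi_b)$ is large, we thus have $h_j/h_0\ge M^j-CM^{j-1}>0$ for $1\le j\le k$. Hence there is a compact set $\mathcal K\subset(a,b)^2$ such that $h_0,\dots,h_k$ are all positive on $(a,b)^2\setminus\mathcal K$.

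For $c\ge0$, the function $h_k$ associated with $e^{-cx}f(x)\in\cF$ is $e^{-c(x+y)}V_c$, where
$$V_c=\sum_{m=0}^k\frac{c^m}{m!}\,h_{k-m}.$$
This function is positive on $(a,b)^2\setminus\mathcal K$. It is positive on the diagonal when $c>0$, by assumption, and it is positive on $\mathcal K$ when $c$ is large. Let $c^*$ be the smallest $c\ge0$ such that $V_c\ge0$ on $\mathcal K$.

Suppose that $c^*>0$. Then Proposition \ref{P1} applies to $e^{-c^*x}f(x)$. For $a<x<y<b$ it gives $T(x,y)\ge T(x',y)>0$, where $x'\in(x,y)$ is chosen close to $y$. By symmetry $V_{c^*}$ is positive on all of $\mathcal K$, which contradicts the minimality of $c^*$. Hence $c^*=0$ and $h_k\ge0$.
\end{proof}

Let now $f$ satisfy the conditions of Theorem \ref{T1}(b), of which (a) is the case $a=0$, $b=\infty$. Fix $a<a'<b'<b$, and set $N=k+2$ and
$$W(x)=\left(\frac{(1-a'/x)_+}{1-a/x}\cdot\frac{(1-x/b')_+}{1-x/b}\right)^N,$$
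with $W=0$ outside $(a',b')$. Let $\phi_\delta=\phi*\eta_\delta$, where $\eta_\delta$ is a non-negative mollifier, and define $f^\delta(e^t)=e^{\phi_\delta(t)}$. Then $f^\delta W\in\cF$ for small $\delta$.

On $[a',b']$ we have $E_j[f^\delta_{i,l}]\ge-\varepsilon_\delta$ for $i+l+j\le k$, with $\varepsilon_\delta\to0$. For $j<k$ this follows from the convergence $\phi_\delta\to\phi$ in $\cC^{2k-2}$. For $j=k$ it follows from
$$E_k[f^\delta]=E_k[f]*\eta_\delta+G_k[f^\delta]-G_k[f]*\eta_\delta$$
and the continuity of $G_k[f]$.

The series (\ref{gen}) is multiplicative in $f$. For the functions $1-a/x$ and $1-x/b$ it equals respectively $1+Az$ and $1+Bz$, where
$$A=\frac{a/u}{(1-a/u)^2}\qquad\mbox{and}\qquad B=\frac{u/b}{(1-u/b)^2}\cdot$$
Define $A'$ and $B'$ similarly from $a'$ and $b'$. The differences $A'-A$ and $B'-B$ are positive and bounded away from zero on $(a',b')$. Writing $\frac{1+A'z}{1+Az}=1+\frac{(A'-A)z}{1+Az}$, and likewise for $B$, we obtain
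$$E_j[f^\delta W]=\sum_{i+l\le j}\binom Ni\binom Nl(A'-A)^i(B'-B)^l\,E_{j-i-l}[f^\delta_{i,l}]\;\ge\;M^j-C\varepsilon_\delta(1+M)^{j-1}$$
for $1\le j\le k$, where $M=\max(A'-A,B'-B)$. This is positive on $(a',b')$ for small $\delta$, so that $f^\delta W\in\HM_k$ by Proposition \ref{P2}. Letting $\delta\to0$, and then $a'\downarrow a$ and $b'\uparrow b$, we conclude that $f\in\HM_k$. \qed

\subsection{Proof of the only if part}

For smooth positive functions in $\HM_k$ the inequalities $E_1,\dots,E_k\ge0$ are clear. The point is hence the regularity.

\begin{lemma}\label{L4}
Consider a family of smooth positive functions in $\HM_k$ whose associated functions $\phi$ are locally uniformly bounded on an open interval. Then the derivatives of $\phi$ up to order $2k-1$ are locally uniformly bounded on this interval.
\end{lemma}

\begin{proof}
All bounds below are local and uniform over the family. By concavity $\phi'$ is bounded, so that $f$ and $f'$ are bounded and $f''$ is bounded from above. Apply (\ref{top}) with $k=2$, taking $y$ at a fixed distance from $x$. Since $h_2\ge0$, this bounds $f''(x)$ from below. Hence $\ell_1=-\phi''$ is bounded.

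Suppose that $1\le j<k$ and that $\phi^{(2j)}$ is bounded in $L^1$, so that all lower derivatives are bounded. Then $G_{j+1}$ is bounded in $L^1$, because $\ell_j$ enters it only through the product $\ell_1\ell_j$. For a test function $\chi\ge0$, the integral $\int\chi\,\ell_{j+1}$ is bounded, by integration by parts. Thus $\int\chi E_{j+1}$ is bounded. Since $E_{j+1}\ge0$, it follows that $E_{j+1}$, $\ell_{j+1}$ and $\phi^{(2j+2)}$ are bounded in $L^1$. By induction, so is $\phi^{(2k)}$.
\end{proof}

Let $f\in\HM_k$. As in \cite[Remark 5]{BS}, we take the multiplicative convolution of $f(x)e^{-\varepsilon(x+1/x)}$ with a log-normal density concentrated near $1$. By the product theorem of \cite{B97}, this produces smooth positive functions in $\HM_k$ which converge locally uniformly to $f$. By Lemma \ref{L4} the convergence holds in $\cC^{2k-2}$, locally on $(a,b)$. Hence $f$ has the required regularity and $E_j[f]\ge0$ for $j\le k$. This proves (a).

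For (b), fix $u\in(a,b)$. Up to positive constants, dividing $f$ by $1-a/x$ when $a>0$, or by $1-x/b$ when $b<\infty$, divides $H(w)=f(uv)f(u/v)$ by $w_0-w$. Here $w_0=u/a+a/u$ or $w_0=u/b+b/u$ respectively, and $H$ vanishes on $[w_0,\infty)$.

We claim that if such a function $H$ is $m$-monotone with $m\ge2$, then $H/(w_0-w)$ is $(m-1)$-monotone. It suffices to treat $H=(\lambda-w)_+^{m-1}$ with $\lambda<w_0$, the case $\lambda=w_0$ being obvious. The derivatives of the quotient up to order $m-2$ vanish at $\lambda$, and for $w<\lambda$
$$\Big(-\frac d{dw}\Big)^{m-1}\frac{(\lambda-w)^{m-1}}{w_0-w}=\frac{(m-1)!\,(w_0-\lambda)^{m-1}}{(w_0-w)^m}\ge0 ,$$
which proves the claim. Consequently, $f_{i,l}(uv)f_{i,l}(u/v)$ is $(k-i-l)$-monotone for $i+l<k$. When $i+l\ge1$, its expansion (\ref{gen}) is valid up to order $k-i-l$, because $f$ is of class $\cC^{2k-2}$. Hence $E_j[f_{i,l}]\ge0$ for $j\le k-i-l$. \qed

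\begin{remark}
The approximations $e^{-cx}f^\delta W$ of Section 2.2, with $c>0$, satisfy the assumptions of Proposition \ref{P1} and converge to $f$ locally in $\cC^k$. Hence the monotonicity stated in this proposition holds for every $f\in\HM_k$. Likewise, by Lemma \ref{L2}, for every $x\in(a,b)$ and $j\le k$ the polynomial $\beta\mapsto x^{-\beta}(x^\beta f)^{(j)}(x)$ has only real zeros, at mutual distances at least one.
\end{remark}

\section{Proof of Theorem \ref{T2}}

We use a degree argument, which rests on an a priori bound. Setting $F=e^\phi$, we have by (\ref{coef})
\begin{equation}\label{bil}
F^2E_k=\frac{(-1)^k}{(2k)!}\prod_{i=0}^{k-1}(\partial_r^2-i^2)\,\big(F(t+r)F(t-r)\big)\Big|_{r=0}.
\end{equation}

\begin{lemma}\label{L5}
For every $M$ there exist $\delta,C>0$ with the following property. If $f\in\HM_k$ is smooth and positive and $\int_{t_0-1}^{t_0+1}E_k\,dt\le M$, then $|\phi'(t)-\phi'(t_0)|\le C$ for $|t-t_0|\le\delta$.
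\end{lemma}

\begin{proof}
We may suppose $t_0=0$ and $\phi(0)=\phi'(0)=0$, so that $0<F\le1$ by concavity. Fix a smooth function $0\le\chi\le1$, supported in $(-1,1)$ and equal to $1$ on $[-1/2,1/2]$. Set $n_i=\|\chi^iF^{(i)}\|_{L^2(-1,1)}$. Multiply (\ref{bil}) by $\chi^{2k}$ and integrate by parts until no factor $F$ carries more than $k$ derivatives. Since $|(\chi^{2k})^{(m)}|\le C\chi^{2k-m}$, we obtain
$$M\;\ge\;\frac{4^k}{(2k)!}\,n_k^2-C\sum_{i\le k,\;l<k}n_i\,n_l .$$
Another integration by parts gives $n_i^2\le Cn_{i-1}(n_i+n_{i+1})$ for $i\ge1$, whence $n_l\le\varepsilon n_k+C_\varepsilon n_0$ for $l<k$. As $n_0\le\sqrt2$, all the $n_i$ are bounded in terms of $M$. Because $k\ge2$, this bounds $F'$ on $[-1/2,1/2]$. Hence $F\ge1/2$ and $\phi'$ is bounded on some interval $[-\delta,\delta]$.
\end{proof}

Suppose first that $\mu$ is a smooth, positive and periodic function. Let $\mathcal X$ be the Banach space of $\cC^{2k-4}$ functions having the same period, and take $q=-\phi''\in\mathcal X$ as the unknown. Then
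$$\ell_j=\cA_jq,\qquad\cA_j=\frac2{(2j)!}\prod_{i=1}^{j-1}(i^2-\partial_t^2),$$
and each factor $i^2-\partial_t^2$ has a positivity preserving inverse on periodic functions. The equation $E_k=\sigma\mu$ means that $q$ is a fixed point of the completely continuous map
$$q\;\mapsto\;\cA_k^{-1}\big(\sigma\mu-G_k(q)\big)$$
of $\mathcal X$. Consider the open set $\mathcal U=\{q\in\mathcal X:\ E_1,\dots,E_{k-1}>0\}$. For $\sigma\in[0,1]$, let $Z_\sigma$ be the set of fixed points in the closure of $\mathcal U$. Its elements are smooth, and by Theorem \ref{T1} they correspond to functions in $\HM_k$. We make three observations.

First, the union of the sets $Z_\sigma$ is compact in $\mathcal X$. This follows from Lemmas \ref{L5} and \ref{L4}, after normalizing by $\phi(0)=\phi'(0)=0$.

Second, $Z_\sigma\subset\mathcal U$ for $\sigma>0$. Indeed, if a derivative of order $j<k$ of a smooth $k$-monotone function vanishes at $w=2$, then it vanishes identically. This would force $E_k$ to vanish at the corresponding point.

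Third, $Z_0$ contains no non-zero element. If $q\ge0$ is smooth, periodic and non-zero, then $F$ is a Schwartz function. By (\ref{bil}) and Plancherel's formula, $\int F^2E_k\,dt$ is then a positive multiple of
$$\int_\RR\prod_{i=0}^{k-1}(4\xi^2+i^2)\,\Big|\int_\RR e^{-\ii\xi t}F(t)\,dt\Big|^2d\xi\;>\;0 .$$

It follows that for small $\sigma>0$ the set $Z_\sigma$ lies in a small ball around the origin. Since $G_k$ vanishes to second order at $0$, this ball contains exactly one fixed point, which has index $1$ and equals $\sigma\cA_k^{-1}\mu+O(\sigma^2)$. It belongs to $\mathcal U$, because
$$E_j=\sigma\cA_j\cA_k^{-1}\mu+O(\sigma^2)>0,\qquad j<k .$$
The Leray--Schauder degree relative to the intersection of $\mathcal U$ with a large ball is thus $1$ for small $\sigma>0$. By homotopy invariance -- see \cite[Section 8]{De} -- it is also $1$ for $\sigma=1$. Hence $Z_1$ is not empty.

Finally, any non-negative Radon measure $\mu$ is the vague limit of smooth positive periodic functions $\mu_m$, with periods tending to infinity. Normalize the corresponding solutions by $\phi_m(0)=\phi_m'(0)=0$. The masses of the $\mu_m$ are locally bounded, so by Lemmas \ref{L5} and \ref{L4} a subsequence of $(\phi_m)$ converges locally in $\cC^{2k-2}$. The limit defines a positive function in $\HM_k$ with $E_k=\mu$. \qed

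\section{Proof of Theorem \ref{T3}}

The function $x^{-1/2}(1-x)_+^{k-1}$ is proportional to an $\HM_k$ density. The quotient of two independent variables with this law has a density proportional to $x^{-1/2}f_k(x)$. Hence $f_k\in\HM_k$ by \cite{B97}. Setting $n=k-1$, we have $f_k(x)=Q_n(-x)$ on $(0,1)$, where
$$Q_n(x)=\sum_{j=0}^na_{n,j}x^j,\qquad a_{n,j}=\prod_{i=0}^{j-1}\frac{n-i}{n+2+i}\cdot$$
Observe that $a_{n,j}\le e^{-j^2/(3n)}$, and that $a_{n,j}\to e^{-\tau^2}$ when $j/\sqrt n\to\tau$. Consequently, for every real $\zeta$,
$$n^{-1/2}Q_n\big(e^{\zeta/\sqrt n}\big)\;\longrightarrow\;\cE(\zeta)=\int_0^\infty e^{\zeta\tau-\tau^2}\,d\tau .$$
The coefficients of $Q_n$ are positive and decreasing, so $Q_n$ has no zero in the open unit disc by the Enestr\"om--Kakeya theorem. We may therefore expand $Q_n^p=\sum_jb_{n,j}x^j$ in this disc, and Cauchy's estimates give $|b_{n,j}|\le(n+1)^p$.

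Suppose that $f_k^p\in\HM_k$ for infinitely many $k$. For such $k$, the function $f_k^p(x)f_k^p(\varepsilon/x)$ is $k$-monotone in $x+\varepsilon/x$. Letting $\varepsilon\to0$ shows that $f_k^p$ itself is $k$-monotone, so that $b_{n,j}\ge0$ for $j\le n$. For $\zeta<0$, the contribution of the indices $j>n$ to $Q_n^p(e^{\zeta/\sqrt n})$ tends to zero, by the above bound. Hence, along a subsequence,
$$n^{-p/2}\sum_{j\le n}b_{n,j}\,e^{\zeta j/\sqrt n}\;\longrightarrow\;\cE(\zeta)^p,\qquad\zeta<0 .$$
By the continuity theorem for Laplace transforms \cite[XIII.1]{Fe}, there is a non-negative measure $\nu$ on $[0,\infty)$ such that $\cE(\zeta)^p=\int e^{\zeta\tau}\nu(d\tau)$ for $\zeta<0$.

We conclude with the classical argument on zeros of entire Laplace transforms. A finite abscissa of convergence is a singular point of the transform of a non-negative measure \cite[Theorem II.5b]{W}. Since $\cE^p$ is real analytic on $\RR$, it must extend to an entire function. The logarithmic derivative of this extension is $p\,\cE'/\cE$, and its residues are integers.

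On the other hand, the entire function $\cE$ has a zero. Otherwise, being of order at most two, it would be the exponential of a quadratic polynomial, which is incompatible with $\cE(\zeta)\sim1/|\zeta|$ as $\zeta\to-\infty$. This zero is simple, because $2\cE'-\zeta\cE=1$. The residue of $p\,\cE'/\cE$ there is $p$, which must hence be an integer. \qed

\section{Examples}

\subsection{Cauchy-type functions}

For $\alpha\in[0,1)$ and $p>0$, consider
$$f(x)=\big(1+2\cos(\pi\alpha)x+x^2\big)^{-p}.$$
The following equivalence was conjectured in \cite[Remark 7(b)]{BS}, where it is stated for $k\le3$.

\begin{proposition}
One has $f\in\HM_k$ if and only if $\cos(\pi\alpha)$ is at least the largest zero of the Gegenbauer polynomial $C_k^p$.
\end{proposition}

\begin{proof}
The case $\alpha=0$ is clear, since then $f\in\HCM$. For $\alpha>0$, write $f(x)=|1+xe^{\ii\pi\alpha}|^{-2p}$. The series (\ref{gen}) equals
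$$(1-\kappa z)^{-p}(1-\bar\kappa z)^{-p}\qquad\mbox{with}\qquad\kappa^{-1}=4\cosh^2\big((t+\ii\pi\alpha)/2\big).$$
The generating function of the Gegenbauer polynomials gives
$$E_j=|\kappa|^j\,C_j^p(\cos\vartheta),\qquad\vartheta=2\arctan\big(\tanh(t/2)\tan(\pi\alpha/2)\big).$$
As $t$ runs through $\RR$, the number $\cos\vartheta$ runs through $(\cos\pi\alpha,1]$. The zeros of $C_j^p$ are simple, and the largest one increases with $j$. The claim now follows from Theorem \ref{T1}(a).
\end{proof}

\subsection{The role of the endpoints}

Let $f(x)=(1-x)_+^\gamma$ with $\gamma>0$. Here $a=0$ and $b=1$, and
$$E_j[f_{0,l}]=\binom{\gamma-l}{j}\Big(\frac u{(1-u)^2}\Big)^j .$$
Theorem \ref{T1}(b) gives $f\in\HM_k$ if and only if $\gamma\ge k-1$, in agreement with \cite[Example 1]{BB}. When $\gamma$ is an integer, the inequalities $E_j[f]\ge0$ hold on $(0,1)$ for every $j$. This shows that the conditions with $i+l\ge1$ cannot be dropped when $f$ does not have full support.

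\begin{thebibliography}{99}

\bibitem{BB}
A.~Behme and L.~Bondesson. A class of scale mixtures of gamma($k$)-distributions that are generalized gamma convolutions. {\em Bernoulli} {\bf 23}, 773--787, 2017. arXiv:1507.04017.

\bibitem{B92}
L.~Bondesson. {\em Generalized Gamma Convolutions and Related Classes of Distributions and Densities.} Lect. Notes Stat. {\bf 76}, Springer, New York, 1992.

\bibitem{B97}
L.~Bondesson. On hyperbolically monotone densities. In: {\em Advances in the Theory and Practice of Statistics}, 299--313, Wiley, New York, 1997.

\bibitem{BS}
L.~Bondesson and T.~Simon. Stieltjes functions of finite order and hyperbolic monotonicity. {\em Trans. Amer. Math. Soc.} {\bf 370}, 4201--4222, 2018. Remarks are numbered as in arXiv:1604.05267.

\bibitem{CV}
G.~Csordas and R.~S.~Varga. Necessary and sufficient conditions and the Riemann hypothesis. {\em Adv. Appl. Math.} {\bf 11}, 328--357, 1990.

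\bibitem{De}
K.~Deimling. {\em Nonlinear Functional Analysis.} Springer, Berlin, 1985.

\bibitem{Fe}
W.~Feller. {\em An Introduction to Probability Theory and Its Applications, Vol. II.} 2nd edition. Wiley, New York, 1971.

\bibitem{H}
O.~Hein\"avaara. Local characterizations for the matrix monotonicity and convexity of fixed order. arXiv:1608.07516.

\bibitem{Sj}
T.~Sj\"odin. On mixtures of gamma distributions, distributions with hyperbolically monotone densities and generalized gamma convolutions (GGC). arXiv:1806.03926.

\bibitem{WY}
M.~Wang and S.~Yin. Powers of generalized gamma convolutions. arXiv:2609.26558.

\bibitem{W}
D.~V.~Widder. {\em The Laplace Transform.} Princeton University Press, Princeton, 1946.

\bibitem{Wi}
R.~E.~Williamson. Multiply monotone functions and their Laplace transforms. {\em Duke Math. J.} {\bf 23}, 189--207, 1956.

\end{thebibliography}
\end{document}
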